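\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cP{\mathcal P}
\def\cB{\mathcal B}
\def\cX{\mathcal X}
\def\eps{\varepsilon}
\def\fl#1{\lfloor#1\rfloor}
\def\rf#1{\lceil#1\rceil}

\begin{document}

\title{\bf Almost All Integers Are\\ Three-Digit Palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vskip-30pt
\centerline{\it Sums are not set as a test on Erasmus.}

\begin{abstract}
We count the integers $n\le x$ that are $k$-digit palindromes in at least one
base, and we obtain an asymptotic formula for every $k\ge3$. In particular,
almost all integers are three-digit palindromes in some base, as predicted by
Di~Scala and Sombra. The same is true of almost all primes.
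\end{abstract}

\section{Introduction}

Let $b\ge2$ and $k\ge1$. An integer $n$ with $b^{k-1}\le n<b^k$ has a unique
expansion
$$
n=\sum_{i=0}^{k-1}a_ib^i,\qquad a_i\in\{0,1,\ldots,b-1\},
$$
and it is a {\it $k$-digit palindrome in base $b$\/} if $a_i=a_{k-1-i}$ for
every $i$. We write $\cP_k(b)$ for the set of these integers. Following
Di~Scala and Sombra~\cite{DS}, we fix the length and let the base vary, putting
$$
\mu_k(n)=\#\{b\ge2\,|\,n\in\cP_k(b)\},\qquad
\Phi_k(x)=\#\{n\le x\,|\,\mu_k(n)\ge1\}.
$$

Every $n\ge3$ is written as $11$ in base $n-1$, so the first length of interest
is $k=3$. For $k\ge4$ it is shown in~\cite{DS} that
\begin{equation}
\label{eq:DS}
\Phi_k(x)\le4(x+1)^{(\rf{k/2}+1)/k},
\end{equation}
hence these palindromes have density zero. In the critical case $k=3$,
Di~Scala and Sombra showed that the mean of $\mu_3(n)$ over $n\le x$ is at least
$(\frac16+o(1))\log x$. On numerical evidence they suggested that almost every
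integer, though not every large integer, is a three-digit palindrome. They also
posed the problem of finding the density of the integers that are $k$-digit
palindromes in a given number of bases. Later work has dealt with integers that
are palindromes in several bases. Goins~\cite{Go} determined those of equal
length in base $10$ and in another base, Ba\v si\'c~\cite{Ba} proved that each
$\mu_k$ is unbounded, and B\'erczes and Ziegler~\cite{BZ} studied a fixed pair
of bases. We know of no earlier asymptotic formula for $\Phi_k(x)$ with $k\ge3$.

Our main result is that {\it almost all integers, and almost all primes, are
three-digit palindromes\/}. In Theorem~\ref{thm:main} we prove that
$$
\Phi_3(x)=x+O\Bigl(\frac{x}{\log x}\Bigr),
$$
that only $O(x/(\log x)^2)$ of the exceptions are prime, and that $\mu_3(n)$ has
normal order $\frac16\log n$ both on the integers and on the primes. It follows
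that the least base in which $n$ is a palindrome is usually of size about
$n^{1/3}$, and that the strictly non-palindromic numbers have density zero among
the primes; see Corollaries~\ref{cor:least} and~\ref{cor:strict}. We do not
decide whether there are infinitely many exceptions.

For every $k\ge4$, Theorem~\ref{thm:long} replaces~(\ref{eq:DS}) by
$$
\Phi_k(x)\sim\frac{k}{(\rf{k/2}+1)(\fl{k/2}-1)}\,x^{(\rf{k/2}+1)/k},
\qquad x\to\infty,
$$
with a power saving in the error term. For example,
$\Phi_4(x)\sim\frac43x^{3/4}$ and $\Phi_5(x)\sim\frac54x^{4/5}$.

For $k=3$ we detect palindromes by a fractional part, a variant of the criterion
in~\cite[Lemma~2]{DS}. Bounds for Kloosterman sums show that the frequencies
belonging to different bases are seldom close together. This lets us apply
Tur\'an's second moment method in the presence of sieve weights. For $k\ge4$ the
task is to show that different bases seldom give the same palindrome. There we
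compare leading and trailing digits in the two bases, an idea used for fixed
bases by Luca and Togb\'e~\cite{LT} and in~\cite{BZ}.

\section{Preliminary Estimates}

We write $e(t)=\exp(2\pi it)$, and we denote by $\{t\}$ and $\|t\|$ the
fractional part of $t$ and its distance to the nearest integer. The letter $\eps$
stands for an arbitrarily small positive number, which may change from line to
line. Implied constants may depend on $\eps$ and on the fixed parameters $k$ and
$\delta$. We often use the bound $\tau(b)\ll b^\eps$ for the number of divisors,
together with the elementary estimates
\begin{equation}
\label{eq:gcd}
\sum_{1\le h\le H}\gcd(h,b)\le H\tau(b),\qquad
\sum_{1\le h\le H}\frac{\gcd(h,b)}h\ll\tau(b)\log(H+2).
\end{equation}
A {\it box\/} is a product of intervals, and its {\it sides\/} are their lengths.
Our first lemma is the usual completion of sums.

\begin{lem}
\label{lem:complete}
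Let $\nu\in\{2,3\}$, and let $\cX\subset(\Z/q\Z)^\nu$ have at most $q$ elements.
Suppose that
$$
\Bigl|\sum_{v\in\cX}e(h\cdot v/q)\Bigr|\le M\gcd(h_1,\ldots,h_\nu,q)^{1/2},
\qquad h\in\Z^\nu.
$$
Then the number of integer points that reduce into $\cX$ and lie in a box with
sides $H_1,\ldots,H_\nu\le q$ is $\ll q^{1-\nu}\prod_i(H_i+1)+Mq^\eps$.
\end{lem}

\begin{proof}
Expand the counting function of the box in additive characters modulo $q$,
indexed by $|h_i|\le q/2$. The frequency $h=0$ gives the first term. Any other
$h$ has coefficient $\ll\prod_i(1+|h_i|)^{-1}$, and
$\gcd(h_1,\ldots,h_\nu,q)\le\gcd(h_i,q)$ for some $h_i\ne0$. By~(\ref{eq:gcd}),
these frequencies contribute $\ll M\tau(q)(\log2q)^\nu$.
\end{proof}

\begin{lem}
\label{lem:hyperbola}
Let $b\ge2$ and $r\in\Z$. The number of solutions $(u,c)$ of
$uc\equiv r\pmod b$ in a box with sides $H,H'\le b$ is
$$
\ll b^\eps\Bigl(\frac{HH'}b+\gcd(r,b)\,b^{1/2}\Bigr).
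$$
\end{lem}

\begin{proof}
Fix $d=\gcd(u,b)$, which must divide $\gcd(r,b)$, and put $q=b/d$ and $u=du'$.
Then $u'$ is coprime to $q$, it lies in an interval of length $H/d\le q$, and
$u'c\equiv r/d\pmod q$. The complete periods modulo $q$ in the range of $c$
contribute at most $(H/d+1)H'/q\le HH'/b+d$ solutions. To the rest of the range
we apply Lemma~\ref{lem:complete}. The Weil--Estermann bound
\cite[Corollary~11.12]{IK} states that
$$
\Bigl|\sum_{\substack{v\bmod q\\ \gcd(v,q)=1}}
e\Bigl(\frac{h_1v+h_2\overline v}q\Bigr)\Bigr|
\le\tau(q)q^{1/2}\gcd(h_1,h_2,q)^{1/2},
$$
where $v\overline v\equiv1\pmod q$. We may therefore take
$M=\tau(q)q^{1/2}\gcd(r,b)^{1/2}$. Summing over $d$ gives the lemma.
\end{proof}

\begin{lem}
\label{lem:two poles}
Let $q$ be squarefree, and let $\gcd(rr',q)=1$. In a cube of side $H$, where
$1\le H\le q$, the number of solutions $(c,t,j)$ of
$$
t(c+1)\equiv r\pmod q,\qquad jc\equiv r'\pmod q
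$$
is $\ll H^3q^{-2}+q^{1/2+\eps}$.
\end{lem}

\begin{proof}
The sum in Lemma~\ref{lem:complete} factors over the primes $p\,|\,q$. The factor
at $p$ is an exponential sum in $c$ whose phase is a unit multiple of
$$
h_1c+\frac{h_2r}{c+1}+\frac{h_3r'}c.
$$
Unless $p$ divides every $h_i$, this is a nonconstant rational function with at
most three poles, all simple. Weil's bound (see~\cite{MM}) then shows that the
factor is $O(p^{1/2})$, with an absolute constant. In the other case the factor
is at most $p$. Thus we can take $M\ll q^{1/2+\eps}$.
\end{proof}

We also need three standard results. The first two are due to Selberg; see
\cite[Chapter~1]{Mo} and \cite[\S3.2]{MV}. The third is the theorem of Bombieri
and Pila~\cite{BP}, applied to each irreducible component.

\begin{lem}
\label{lem:majorant}
For $0<\beta<1$ and an integer $H\ge1$, there are real trigonometric polynomials
$S^\pm$ of degree at most $H$ such that $S^-\le{\bf1}_{[0,\beta)}\le S^+$ on
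$\R/\Z$ and
$$
\widehat{S^\pm}(0)=\beta\pm\frac1{H+1},\qquad
\bigl|\widehat{S^\pm}(h)\bigr|\le\frac1{H+1}+\min\Bigl\{\beta,\frac1{\pi|h|}\Bigr\}
\quad(h\ne0).
$$
\end{lem}

\begin{lem}
\label{lem:sieve}
For $z\ge1$ there are real numbers $\lambda_d$, $1\le d\le z$, such that
$\lambda_1=1$, $|\lambda_d|\le1$, and
$$
0<\sum_{d,d'\le z}\frac{\lambda_d\lambda_{d'}}{{\rm lcm}(d,d')}\ll\frac1{\log2z}.
$$
\end{lem}

\begin{lem}
\label{lem:BP}
A plane algebraic curve of degree $D$ that contains no line has
$O(X^{1/2+\eps})$ integer points in $[0,X]^2$ for $X\ge1$. The implied constant
depends only on $D$ and $\eps$.
\end{lem}

\section{Distribution of Three-Digit Palindromes}

Put $\theta_b=b^{-1}-b^{-3}$. For $n\in\Z$, let $\chi_b(n)=1$ if
$\{-n\theta_b\}<1/b$, and let $\chi_b(n)=0$ otherwise. If $n$ has the digits
$a_0,a_1,a_2$ in base $b$, then
$$
-n\theta_b\equiv\frac{a_2-a_0}b+\frac{a_0+a_1b}{b^3}\pmod1,
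$$
and the last fraction lies in $[0,1/b)$. Hence
\begin{equation}
\label{eq:detect}
n\in\cP_3(b)\quad\Longleftrightarrow\quad b^2\le n<b^3\ \text{ and }\ \chi_b(n)=1.
\end{equation}

In this section $\delta$ is fixed with $0<\delta<1/6$, the number $x$ is large in
terms of $\delta$, and $T=\rf{\log x}$. We first show that the multiples of the
various $\theta_b$ are usually well separated, even after a shift by a fraction
with small denominator.

\begin{lem}
\label{lem:spacing}
Let $x^{1/3}\le B\le C\le x^{1/2-\delta}$ and $1\le q\le x^{\delta/15}$. The
number of integer quadruples $(b,h,c,h')$ with $(b,h)\ne(c,h')$,
$$
B\le b<2B,\quad C\le c<2C,\quad 0<|h|\le Tb,\quad 0<|h'|\le Tc,
$$
and $\|q(h\theta_b-h'\theta_c)\|\le q/x$ is $\ll q^3BC\,x^{-\delta/4+\eps}$.
\end{lem}

\begin{proof}
Suppose first that $b=c$, and put $u=q(h-h')$. Then $0<|u|/b^3\le1/(2b)$. If
$b\nmid u$ we have $\|u\theta_b\|\ge1/(2b)$, and if $b\,|\,u$ we have
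$\|u\theta_b\|=|u|/b^3\ge1/b^2$. Both bounds exceed $q/x$. So $b\ne c$ in every
quadruple.

Choose $j\in\Z$ with $|h\theta_b-h'\theta_c-j/q|\le1/x$, and put
$r=q(hc-h'b)-jbc$. Then
\begin{equation}
\label{eq:r}
\frac r{qbc}=\frac hb-\frac{h'}c-\frac jq
=\frac h{b^3}-\frac{h'}{c^3}+O\Bigl(\frac1x\Bigr).
\end{equation}
Thus $j\ll qT$ and $r\ll qTC/B$, and $h'$ is determined by $b,c,h,j,r$.
By~(\ref{eq:r}) we have $h'/c=h/b-j/q+O(T/B^2)$. We insert this on the right
of~(\ref{eq:r}), note that $T/(BC)^2\ll1/x$, and multiply by $b^3c^2$. The result
is
\begin{equation}
\label{eq:curve}
h(c^2-b^2)=\frac{b^2(rc-jb)}q+O\Bigl(\frac{B^3C^2}x\Bigr).
\end{equation}
The definition of $r$ also gives
\begin{equation}
\label{eq:cong}
qhc\equiv r\pmod b.
\end{equation}

Let $U=x^{\delta/4}$, and consider the quadruples with $0<|c-b|\le C/U$. Here
$C\ll B$, so there are $O(q^2T^2)$ pairs $(j,r)$. Given $b,c,r$, the
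congruence~(\ref{eq:cong}) leaves $O(qT\gcd(c-b,b))$ values of $h$.
By~(\ref{eq:gcd}), there are $\ll q^3BCx^\eps/U$ such quadruples, as required.

From now on $|c-b|>C/U$, so that $|c^2-b^2|\ge C^2/U$. For fixed $b,j,r$,
equation~(\ref{eq:curve}) gives
\begin{equation}
\label{eq:graph}
h=f(c)+O\Bigl(\frac{UB^3}x\Bigr),\qquad
f(c)=\frac{b^2(rc-jb)}{q(c^2-b^2)},
\end{equation}
and the bounds for $j$ and $r$ show that $f'(c)\ll TU^2B/C$ in this range.

Suppose that $r\ne0$. Divide the range of $c$ into $O(U^3C/B)$ intervals of
length at most $B/U^3$. When $c$ lies in one of them, (\ref{eq:graph}) confines
$qh$ to an interval of length
$$
H\ll q\Bigl(\frac{TB^2}{UC}+\frac{UB^3}x\Bigr)=o(B).
$$
By~(\ref{eq:cong}) and Lemma~\ref{lem:hyperbola}, each interval gives
$\ll x^\eps(H/U^3+\gcd(r,b)B^{1/2})$ pairs $(h,c)$. We sum over the intervals,
over $r\ne0$ by means of~(\ref{eq:gcd}), and over $j$ and $b$. The total is
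$$
\ll x^\eps q^2C\Bigl(\frac{HC}B+\frac{U^3C}{B^{1/2}}\Bigr)
\ll x^\eps q^3BC\Bigl(\frac1U+\frac{UBC}x+\frac{U^3C}{B^{3/2}}\Bigr).
$$
This is acceptable, since $BC/x\le x^{-2\delta}$ and $C/B^{3/2}\le x^{-\delta}$.

Finally, suppose that $r=0$, and fix $b$ and $j$. As $b\,|\,qhc$, one of
$\gcd(c,b)$ and $\gcd(qh,b)$ is at least $b^{1/2}$. The first alternative holds
for $\ll x^\eps C/B^{1/2}$ values of $c$. For each of them, (\ref{eq:cong})
and~(\ref{eq:graph}) leave
$$
\ll1+\frac{qUB^2\gcd(c,b)}x
$$
values of $h$. The second alternative holds for $\ll x^\eps qB^{1/2}$ values of
$h$. For each of them, (\ref{eq:curve}) confines $c$ to an interval of length
$O(B^3C/(x|h|))$, so that~(\ref{eq:cong}) leaves
$$
\ll1+\frac{qB^2C\gcd(h,b)}{x|h|}
$$
values of $c$. We apply~(\ref{eq:gcd}) and then sum over $b$ and $j$. The number
of quadruples with $r=0$ is thus $\ll x^\eps q^2BC(B^{-1/2}+UB^2/x)$, which is
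again acceptable.
\end{proof}

\begin{prop}
\label{prop:variance}
Let $\cB$ be a set of integers in $[x^{1/3},x^{1/2-\delta}]$, put
$L=\sum_{b\in\cB}1/b$, and let $1\le z\le x^{\delta/30}$. Then
$$
\sum_{\substack{n\le x\\ p\,|\,n\,\Rightarrow\,p>z}}
\Bigl(\sum_{b\in\cB}\chi_b(n)-L\Bigr)^2\ll\frac{x(L+1)}{\log2z}.
$$
\end{prop}

\begin{proof}
Let $S_b^\pm$ be given by Lemma~\ref{lem:majorant} with $\beta=1/b$ and $H=Tb$,
and put
$$
F^\pm(n)=\sum_{b\in\cB}\ \sum_{0<|h|\le Tb}\widehat{S_b^\pm}(h)\,e(-h\theta_bn).
$$
Since $\sum_b1/(Tb+1)\le L/T\le1$, we have
$$
\Bigl|\sum_{b\in\cB}\chi_b(n)-L\Bigr|\le|F^+(n)|+|F^-(n)|+1.
$$
The coefficients satisfy $|\widehat{S_b^\pm}(h)|\le2/b$ and
$\sum_h|\widehat{S_b^\pm}(h)|^2\ll1/b$.

Let $W(t)=(\sin t)^2/t^2$. This function exceeds $1/2$ on $[0,1]$, and its Fourier
transform $\widehat W$ is bounded and supported in $[-1/\pi,1/\pi]$. With
$\lambda_d$ as in Lemma~\ref{lem:sieve}, the weight
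$$
\omega(n)=W(n/x)\Bigl(\sum_{d\,|\,n,\ d\le z}\lambda_d\Bigr)^2
$$
is nonnegative on $\Z$, and it exceeds $1/2$ for each $n$ in our sum. It is
therefore enough to bound $\sum_{n\in\Z}\omega(n)$ and
$\sum_{n\in\Z}\omega(n)|F^\pm(n)|^2$.

For $q={\rm lcm}(d,d')\le z^2$ and real $\xi$, Poisson summation gives
$$
\sum_{n\in\Z,\ q\,|\,n}W(n/x)\,e(\xi n)
=\frac xq\sum_{j\in\Z}\widehat W\bigl(x(j/q-\xi)\bigr).
$$
This expression is always $O(x/q)$, it equals $x\widehat W(0)/q$ when $\xi=0$,
and it vanishes unless $\|q\xi\|\le q/x$. In particular,
$\sum_n\omega(n)\ll x/\log2z$ by Lemma~\ref{lem:sieve}.

Now expand $|F^\pm(n)|^2$ as a sum over $(b,h)$ and $(c,h')$. The terms with
$(b,h)=(c,h')$ contribute $\ll xL/\log2z$. For the other terms we split $b$ and
$c$ into dyadic ranges, and we apply Lemma~\ref{lem:spacing} for each of the at
most $z^2$ pairs $(d,d')$. These terms contribute
$$
\ll z^2\max_{q\le z^2}\ \frac xq\,q^3x^{-\delta/4+\eps}
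\le z^6x^{1-\delta/4+\eps}\le x^{1-\delta/20+\eps},
$$
which is negligible.
\end{proof}

\section{Palindromes in Two Bases}

In this section $k\ge4$ is fixed. We put $m=\rf{k/2}$, $s=k-m-1\ge1$, and
$$
w_b=\begin{cases}b^{m-2}&\text{if $k$ is odd},\\
b^{m-2}(b+1)&\text{if $k$ is even},\end{cases}
\qquad\qquad v_b=bw_b.
$$
Then $b^s\le w_b\le2b^s$ and $\#\cP_k(b)=(b-1)b^{m-1}$.

\begin{lem}
\label{lem:difference}
Let $n,n'\in\cP_k(b)$ satisfy $\fl{n/b^{s+3}}=\fl{n'/b^{s+3}}$, and put
$y=\fl{n/b^{s+2}}-\fl{n'/b^{s+2}}$. Then $n-n'=w_bf$ for an integer
$f\equiv y\pmod b$. In particular, $v_b$ divides $n-n'$ if $y=0$.
\end{lem}

\begin{proof}
The two numbers have the same first $m-2$ digits, and hence the same last $m-2$
digits. The next digits differ by $y$. If the central digits differ by $a$, then
$$
n-n'=\begin{cases}
b^{m-2}\bigl(y(b^2+1)+ab\bigr)&\text{if $k$ is odd},\\
b^{m-2}(b+1)\bigl(y(b^2-b+1)+ab\bigr)&\text{if $k$ is even},
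\end{cases}
$$
which has the stated form.
\end{proof}

Applied in two bases at once, this lemma leads to a pair of congruences. We now
show that they are rarely soluble.

\begin{lem}
\label{lem:pairs}
Let $2\le R\le X^{1/100}$. Consider the pairs of integers $b,c\in[X/R,X]$ with
$\gcd(v_b,v_c)\le R$ for which
\begin{equation}
\label{eq:system}
tw_c\equiv r\pmod b,\qquad tw_b\equiv r'\pmod c
\end{equation}
has a solution in integers with $1\le t\le RX^{2-s}$ and $0\le r,r'\le R$. The
number of these pairs is $\ll R^{10}X^{39/20+\eps}$.
\end{lem}

\begin{proof}
If $s\ge3$, the range for $t$ is empty. If $s=2$, then $b$ divides the positive
integer $tw_c-r$, and there are $\ll R^2X^{1+\eps}$ pairs. We may thus assume that
$s=1$, which means that $k=4$ or $k=5$.

Suppose that $r=0$. Then $t=t_0b/d_0$, where $d_0=\gcd(b,w_c)\le R$ and $t_0$ is an
integer with $1\le t_0\le R^3$. As $c$ divides the positive integer $tw_b-r'$, it
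has $O(X^\eps)$ possible values once $b,d_0,t_0,r'$ are chosen. This gives
$\ll R^5X^{1+\eps}$ pairs, and the case $r'=0$ is symmetric. From now on
$rr'\ne0$. We put $d=\gcd(b,c)\le R$.

Let $k=5$, so that $w_b=b$, and put $N=rb+r'c$. By~(\ref{eq:system}), the positive
integer $tN-rr'$ is divisible by both $b$ and $c$. Hence $d(tN-rr')=\ell bc$ for an
integer $\ell$ with $1\le\ell\le2R^5$, and $N$ divides $\ell bc+drr'$. Multiplying
by $r$ and using $rb\equiv-r'c\pmod N$, we see that $N$ divides the positive
integer $r'(\ell c^2-dr^2)$. Once $c,r,r',d,\ell$ are chosen, there are
$O(X^\eps)$ values of $N$, and so of $b$. This gives $\ll R^8X^{1+\eps}$ pairs.

Let $k=4$, so that $w_b=b+1$, and put $N=b+c+1$. Now~(\ref{eq:system}) reads
$$
tN\equiv r\pmod b,\qquad tN\equiv r'\pmod c.
$$
If $r=r'$, then $d(tN-r)=\ell bc$ with $1\le\ell\le3R^4$. Since
$c\equiv-b-1\pmod N$, it follows that $N$ divides the positive integer
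$\ell b(b+1)-dr$. This gives $\ll R^6X^{1+\eps}$ pairs.

It remains to treat $k=4$ with $r\ne r'$. The integers $b\le X$ whose squarefull
part exceeds $X^{1/10}$ number $O(X^{19/20})$, and we discard them. Fix any other
$b$, and fix $r$ and $r'$. Let $q$ be the product of the primes that divide $b$
exactly once and do not divide $r(r-r')$. Then $q\ge X^{9/10}/R^3$. The integer
$j=(tN-r')/c$ satisfies
$$
t(c+1)\equiv r\pmod q,\qquad jc\equiv r-r'\pmod q,\qquad
\Bigl|j-\frac{t(b+c+1)}c\Bigr|\le1.
$$
On the rectangle $X/R\le c\le X$, $0\le t\le RX$, the function $t(b+c+1)/c$ has
partial derivatives $O(R^3)$. The points $(c,t,j)$ therefore lie in
$O(R^4X^2/H^2)$ cubes of side $H=q^{5/6}$. By Lemma~\ref{lem:two poles}, each cube
contains $O(q^{1/2+\eps})$ of them. So the number of values of $c$ is
$$
\ll R^4X^{2+\eps}q^{-7/6}\ll R^8X^{19/20+\eps}.
$$
Summing over $b$, $r$ and $r'$ finishes the proof.
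\end{proof}

\begin{prop}
\label{prop:overlap}
There is a constant $A$, depending only on $k$, such that for all $X\ge2$ and
$1\le Z\le X/2$,
$$
\sum_{X/Z\le b<c\le X}\#\bigl(\cP_k(b)\cap\cP_k(c)\bigr)
\ll Z^AX^{m+1-1/(1000m)}.
$$
\end{prop}

\begin{proof}
The sum is trivially at most $X^{m+2}$. We may therefore assume that $X$ is large
and that $Z^{2s+2}\le X^{1/200}$. Put $V=X^{1/500}$, and write $F\lesssim G$ to
mean $F\ll Z^{O(1)}X^\eps G$. It suffices to show that the sum is
$\lesssim X^{m+1}V^{-1/m}$.

Let $I(b,c)$ denote the summand, and let $g=\gcd(v_b,v_c)$. Cut $[0,X^k)$ at the
multiples of $b^{s+2}$ and of $c^{s+2}$. This produces $\lesssim X^{m-1}$
half-open intervals, each of length at most $X^{s+2}$. By
Lemma~\ref{lem:difference}, the common palindromes in one interval are congruent
modulo $v_bv_c/g$. Therefore
\begin{equation}
\label{eq:first bound}
I(b,c)\lesssim X^{m-1}(1+gX^{-s}).
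\end{equation}
We treat three ranges of $g$ separately.

\medskip\noindent{\it The range $V\le g\le X^{s+1}/V$.\/}
For each $b$ there are $O(X^\eps)$ divisors $g$ of $v_b$. If $g\,|\,v_c$, then
$g=g_1g_2$ with $g_1\,|\,c^{m-1}$ and $g_2\,|\,c+1$. Each such factorization places
$c$ in a single class to a modulus of size at least $g^{1/(m-1)}$.
By~(\ref{eq:first bound}), this range contributes
$$
\lesssim X^m\max_g\Bigl(1+\frac X{g^{1/(m-1)}}+\frac g{X^s}
+X^{1-s}g^{(m-2)/(m-1)}\Bigr).
$$
The first three terms in the bracket are at most $XV^{-1/m}$. If $k$ is odd, then
$s=m-2\ge1$, and the last term is at most $XV^{-1/2}$. If $k$ is even, then
$s=m-1$, and the last term is at most $X^{1-1/(m-1)}$. Both bounds suffice.

\medskip\noindent{\it The range $g>X^{s+1}/V$.\/}
Suppose that $k$ is even. The numbers $u=v_c/g$ and $u'=v_b/g$ are distinct
positive integers not exceeding $2V$, and
$$
u\,b^{m-1}(b+1)=u'c^{m-1}(c+1).
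$$
This curve contains no line. Indeed, such a line would have the form
$c=\alpha b+\beta$ with $\alpha\ne0$, and this affine map would permute
$\{0,-1\}$. Then $|\alpha|=1$, and the leading coefficients would give $u=u'$. By
Lemma~\ref{lem:BP} there are $\lesssim V^2X^{1/2}$ pairs $(b,c)$. As
$I(b,c)\le X^m$, their contribution is acceptable.

Suppose that $k$ is odd. Then $g=d^{s+1}$ with $d=\gcd(b,c)$, so $d>X/V$, and there
are at most $V^2X$ pairs. Let $a$ and $a'$ be the leading digits of a common
palindrome $n$ in the bases $b$ and $c$. They are also the last digits, so
$a\equiv n\equiv a'\pmod d$. Thus $a-a'$ takes $O(V)$ values. On the other hand,
$$
a-a'=\frac n{b^{k-1}}\bigl(1-(b/c)^{k-1}\bigr)+O(1),\qquad
1-(b/c)^{k-1}\ge\frac{c-b}c\ge\frac1V.
$$
Each value of $a-a'$ therefore allows $O(V)$ values of $a=\fl{n/b^{k-1}}$. Hence
$I(b,c)\ll V^2X^{m-1}$, and these pairs contribute $O(V^4X^m)$.

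\medskip\noindent{\it The range $g<V$.\/}
This time we cut $[0,X^k)$ at the multiples of $b^{s+3}$, of $c^{s+3}$ and of
$VX^{s+2}$, obtaining $\lesssim X^{m-1}/V$ intervals. The pairs for which no
interval contains two common palindromes contribute $\lesssim X^{m+1}/V$.

For any other pair, let $D$ be the difference of two common palindromes in one
interval, so that $0<D\le VX^{s+2}$. By Lemma~\ref{lem:difference},
$$
D=w_bf=w_cf',\qquad f\equiv y\pmod b,\qquad f'\equiv y'\pmod c,
$$
where $0\le y,y'\le2VZ^{s+2}$. Put $g_0=\gcd(w_b,w_c)<V$. Then $t=g_0D/(w_bw_c)$ is
a positive integer with $t\le V^2Z^{2s}X^{2-s}$, and~(\ref{eq:system}) holds with
$r=g_0y$ and $r'=g_0y'$. We apply Lemma~\ref{lem:pairs} with
$R=2V^2Z^{2s+2}\le X^{1/100}$. The number of these pairs is
$\lesssim V^{20}X^{39/20}\le X^2/V$. By~(\ref{eq:first bound}), they too contribute
$\lesssim X^{m+1}/V$.
\end{proof}

\section{Palindromes in Some Base}

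A palindrome $n\le x$ in $\cP_k(b)$ has leading digit at most $x/b^{k-1}$, and
each leading digit occurs in $b^{m-1}$ palindromes, where $m=\rf{k/2}$. Thus, for
all $k\ge3$,
\begin{equation}
\label{eq:one base}
\#\{n\in\cP_k(b)\,|\,n\le x\}\le\min\{b^m,\,x/b^{k-m}\}.
\end{equation}
We begin with the longer palindromes.

\begin{thm}
\label{thm:long}
Let $k\ge4$ and $m=\rf{k/2}$. There is an $\eta>0$, depending only on $k$, such
that
$$
\Phi_k(x)=\frac k{(m+1)(k-m-1)}\,x^{(m+1)/k}+O\bigl(x^{(m+1)/k-\eta}\bigr).
$$
The number of $n\le x$ with $\mu_k(n)\ge2$ is $O(x^{(m+1)/k-\eta})$.
\end{thm}

\begin{proof}
Put $Y=x^{1/k}$ and $M(x)=\sum_{n\le x}\mu_k(n)$. A base $b\le Y$ contributes
$(b-1)b^{m-1}$ to $M(x)$. A base with $Y<b\le x^{1/(k-1)}$ contributes
$x/b^{k-m}+O(b^{m-1})$, and larger bases contribute nothing. Consequently,
$$
M(x)=\Bigl(\frac1{m+1}+\frac1{k-m-1}\Bigr)Y^{m+1}+O\bigl(x^{m/(k-1)}\bigr).
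$$
Here $m/(k-1)<(m+1)/k$, because $k>m+1$.

Both assertions now follow from a suitable bound for
$$
M(x)-\Phi_k(x)=\sum_{n\le x}\max\{\mu_k(n)-1,0\}.
$$
Let $1\le K\le Y/2$, and write $\mu_k=\mu'+\mu''$, where $\mu'$ counts the bases
in $[Y/K,KY]$. The summand is at most $\mu''(n)+\binom{\mu'(n)}2$. We estimate the
first term by~(\ref{eq:one base}), and the second by
Proposition~\ref{prop:overlap} with $X=KY$ and $Z=K^2$. This yields
$$
M(x)-\Phi_k(x)\ll Y^{m+1}\bigl(K^{-1}+K^{2A+m+1}Y^{-1/(1000m)}\bigr).
$$
It remains to take for $K$ a sufficiently small fixed power of $Y$.
\end{proof}

Our main theorem concerns the critical length.

\begin{thm}
\label{thm:main}
{\rm(i)} The inequality $\mu_3(n)\le\frac1{40}\log x$ holds for $O(x/\log x)$
integers $n\le x$, and for $O(x/(\log x)^2)$ primes $n\le x$. In particular,
$$
\Phi_3(x)=x+O\Bigl(\frac x{\log x}\Bigr).
$$
{\rm(ii)} For each fixed $\gamma>0$, as $x\to\infty$ we have
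$$
\bigl|\mu_3(n)-\tfrac16\log n\bigr|\le\gamma\log n
$$
for all but $o(x)$ integers $n\le x$, and for all but $o(x/\log x)$ primes
$n\le x$.
\end{thm}

\begin{proof}
Fix $0<\delta<1/6$, and let $\cB$ consist of the integers in
$(x^{1/3},x^{1/2-\delta}]$. Then $L=(\frac16-\delta)\log x+O(1)$. We may ignore the
integers $n\le x^{1-2\delta}$. Every other $n\le x$ has three digits in each base
$b\in\cB$, so~(\ref{eq:detect}) gives
$$
\mu_3(n)=\sum_{b\in\cB}\chi_b(n)+\rho(n),\qquad
\rho(n)=\#\{b\notin\cB\,|\,n\in\cP_3(b)\}.
$$
We use Proposition~\ref{prop:variance} with $z=1$ for the integers and with
$z=x^{\delta/30}$ for the primes. It shows that
\begin{equation}
\label{eq:typical}
\Bigl|\sum_{b\in\cB}\chi_b(n)-L\Bigr|\le\delta L
\end{equation}
for all but $O(x/\log x)$ of the integers and all but $O(x/(\log x)^2)$ of the
primes. Since $\rho(n)\ge0$, the choice $\delta=1/10$ proves~(i).

For~(ii) we must show that $\rho(n)$ is usually small. In what follows the
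implied constants are absolute. By~(\ref{eq:one base}),
$$
\sum_{n\le x}\rho(n)\le\sum_{b\le x^{1/3}}b^2
+\sum_{x^{1/2-\delta}<b\le x^{1/2}}\frac xb\ll x(1+\delta\log x).
$$
The elements of $\cP_3(b)$ with a given leading digit lie in one class modulo $b$
and in an interval of length $b^2$. By the Brun--Titchmarsh inequality, they
include $O(b^2/(\varphi(b)\log b))$ primes, where $\varphi$ is Euler's function.
At most $\min\{b,x/b^2\}$ leading digits occur, and
$\sum_{b\le y}b/\varphi(b)\ll y$. Therefore
$$
\sum_{p\le x}\rho(p)\ll\sum_{2\le b\le x^{1/3}}\frac{b^3}{\varphi(b)\log b}
+\sum_{x^{1/2-\delta}<b\le x^{1/2}}\frac x{\varphi(b)\log b}
\ll\frac{x(1+\delta\log x)}{\log x}.
$$
It follows that $\rho(n)\le\delta^{1/2}\log x$ outside a proportion
$O(\delta^{1/2})+o(1)$ of the integers, and likewise of the primes. When this
inequality and~(\ref{eq:typical}) hold, and $x^{1-2\delta}<n\le x$, we have
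$\mu_3(n)=(\frac16+O(\delta^{1/2}))\log n$. As $\delta$ can be taken arbitrarily
small, (ii) is proved.
\end{proof}

We record two consequences in which the length is not prescribed.

\begin{cor}
\label{cor:least}
Let $b(n)$ be the least base in which $n$ is a palindrome, and let
$\psi(n)\to\infty$. Then
$$
n^{1/3}<b(n)\le\psi(n)\,n^{1/3}
$$
for almost all integers $n$, and for almost all primes $n$.
\end{cor}

\begin{proof}
If $n\le x$ and $b(n)\le n^{1/3}$, then $\mu_k(n)\ge1$ for some $k$ with
$4\le k\ll\log x$. By~(\ref{eq:DS}), there are $O(x^{4/5})$ such integers.

Next, fix a large $K$, and apply Proposition~\ref{prop:variance} with
$\delta=1/10$, with $z$ as in the last proof, and with $\cB$ the set of integers in
$(x^{1/3},Kx^{1/3}]$. Here $L=\log K+o(1)$. Apart from a proportion $O(1/\log K)$
of the integers or primes $n\le x$, we have $n>x/K$ and $\chi_b(n)=1$ for some
$b\in\cB$. For these $n$, (\ref{eq:detect}) shows that $b(n)\le K^{4/3}n^{1/3}$
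once $x$ is large. Since $K$ is arbitrary, the upper bound follows.
\end{proof}

An integer $n$ is called {\it strictly non-palindromic\/} if it is not a
palindrome in any base $b$ with $2\le b\le n-2$.

\begin{cor}
\label{cor:strict}
There are $O(x/(\log x)^2)$ strictly non-palindromic numbers $n\le x$.
\end{cor}

\begin{proof}
It is well known that such a number is prime if it exceeds $9$. Indeed, let
$n=pu>9$ be composite with least prime factor $p$. If $u>p+1$, then $n$ has the
digits $p,p$ in base $u-1$. Otherwise $u=p\ge5$, and $n$ has the digits $1,2,1$ in
base $p-1$. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\section{Remarks and Open Problems}

The second half of the suggestion in~\cite{DS}, that $\mu_3(n)=0$ for infinitely
many $n$, remains open. So does the existence of infinitely many strictly
non-palindromic numbers. If the events $n\in\cP_3(b)$ were independent, the chance
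of avoiding all of them would be about
$$
\prod_{n^{1/3}<b\le n^{1/2}}\Bigl(1-\frac1b\Bigr)\sim n^{-1/6}.
$$
This heuristic points to $x-\Phi_3(x)=x^{5/6+o(1)}$. Our proof uses only pairs of
bases, and a power saving in Theorem~\ref{thm:main} appears to require information
about many bases at once.

Theorem~\ref{thm:main} shows that for every fixed $\ell$, the integers with
$\mu_3(n)\ge\ell$ have density one. For $k\ge4$ and $\ell\ge2$, integers with
$\mu_k(n)\ge\ell$ exist by~\cite{Ba}, and Theorem~\ref{thm:long} shows that they
are rare among the $k$-digit palindromes. We have not tried to optimize $\eta$,
and we do not know the true order of magnitude of their counting function.

\end{document}
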